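# The finite-N Chandrasekhar limit and the optimal range for many-body blow-up of boson stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the critical coupling of $N$ gravitating pseudo-relativistic bosons is $a_*-\kappa/N+o(1/N)$, where $a_*$ is the Hartree constant and $\kappa>0$ is given by Bogoliubov theory. We determine the energy and the blow-up profile in every power-law trap, whenever the distance to this coupling tends to zero more slowly than $N^{-2}$. For couplings $a_*-N^{-\alpha}$, this extends Nguyen's theorem from $\alpha<1/3$ to the optimal range $\alpha<1$. For traps $|x|^p$ with $1<p<5$ we also find the exact threshold for complete condensation.

## 1. Results

Let $m>0$, and let $V(x)=|x|^p$ with $p>0$, or $V=0$. On $L^2_{\rm sym}(\mathbb R^{3N})$ consider
$$H_N=\sum_{i=1}^N\Big(\sqrt{-\Delta_i+m^2}+V(x_i)\Big)-a_NW,\qquad W=\frac1{N-1}\sum_{i<j}\frac1{|x_i-x_j|},$$
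and put $E_N=N^{-1}\inf\operatorname{spec}H_N$. We write $A[\Psi]$ for the quadratic form of $A$, and $\gamma^{(k)}_\Psi$ for the reduced density matrices, normalized to trace one. Let
$$t(u)=\langle u,\sqrt{-\Delta}\,u\rangle,\qquad D(\sigma,\sigma')=\iint\frac{d\sigma(x)\,d\sigma'(y)}{|x-y|},\qquad D(\sigma)=D(\sigma,\sigma).$$
The Hartree constant $a_*$ is the largest number such that
$$\mathcal E(u):=t(u)-\tfrac{a_*}2D(|u|^2)\ge0\quad\text{whenever }\|u\|_2=1. \tag{1.1}$$
Let $Q$ be the positive radial optimizer with $\|Q\|_2=t(Q)=1$, and put $Q_y=Q(\cdot-y)$. Define $q=\min(p,1)$ and
$$\Lambda^{q+1}=qa_*\Big(\mathbf 1_{p\ge1}\,\frac{m^2}2\|(-\Delta)^{-1/4}Q\|_2^2+\mathbf 1_{p\le1}\int|x|^pQ^2\Big).$$
For $V=0$, the constants $q,\Lambda$ are those of the case $p>1$.

With $T=\sum_i\sqrt{-\Delta_i}$, the critical coupling for $N$ particles is
$$a_c=a_c(N)=\inf_\Psi\,T[\Psi]/W[\Psi]\le a_*.$$
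By scaling, $H_N$ is bounded below if and only if $a_N\le a_c(N)$. If $0<a_N<a_c(N)$ and $V=|x|^p$, it has a unique positive normalized ground state $\Psi_N$, by compactness and the Perron–Frobenius theorem.

### Previous results

* Lieb and Yau [LY] derived Hartree theory. Their proof gives $a_*-a_c(N)=O(N^{-1/3})$.
* For $a_N=a_*-N^{-\alpha}$, Nguyen [N] found the asymptotics of $E_N$ when $\alpha<1/3$. He proved convergence of the rescaled ground states to a mixture of optimizers when $p\le1$ and $\alpha<p/(17p+15)$. He also remarked, without a detailed proof, that uniqueness of $Q$ would give condensation for all $p>0$ and $\alpha<1/3$.
* Chen, Guo, Wei and Yu [CGWY] have since proved, in a 2026 preprint, that $Q$ is unique and nondegenerate. We use their result, stated as (Q2) below.
* Brooks and Seiringer [BS] justified Bogoliubov theory for translation-invariant systems. For boson stars their theorem requires a positive mass and a fixed coupling below $4/\pi<a_*$, so it does not apply to $a_c(N)$.

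To my knowledge, $\alpha<1/3$ is the largest range previously proved or announced.

### New results

Let $U=a_*|x|^{-1}*Q^2$ and $h=\sqrt{-\Delta}+1-U$. Let $G$ be the operator with kernel $-a_*Q(x)Q(y)/|x-y|$. Put $\Pi=|Q\rangle\langle Q|$, $\Pi^\perp=1-\Pi$ and $G_\perp=\Pi^\perp G\Pi^\perp$. On the bosonic Fock space over $\{Q\}^\perp$, define
$$\mathbb H=d\Gamma(h+G_\perp)+\frac12\iint G_\perp(x,y)\,(b_x^*b_y^*+b_xb_y)\,dx\,dy,\qquad \kappa=-a_*\inf_{\|\xi\|=1}\mathbb H[\xi].$$
The infimum is over the form domain of $d\Gamma(h)$.

**Theorem 1.** *We have $0<\kappa<\infty$ and*
$$a_c(N)=a_*-\frac\kappa N+o\Big(\frac1N\Big).$$

In the next two theorems we assume $0<\delta_N:=a_c(N)-a_N\to0$. We set
$$\ell_N=\Lambda\,\delta_N^{-1/(q+1)},\qquad \widetilde\Psi_N=\ell_N^{-3N/2}\Psi_N(\cdot/\ell_N).$$

**Theorem 2.** *Assume $N^2\delta_N\to\infty$.*

*(a) For every $p>0$, and for $V=0$,*
$$E_N=\delta_N^{q/(q+1)}\Big(\frac{q+1}q\,\frac\Lambda{a_*}+o(1)\Big).$$

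*(b) For every $p>0$ there are probability measures $\varpi_N$ on $\mathbb R^3$ such that, for all $k$,*
$$\operatorname{Tr}\Big|\gamma^{(k)}_{\widetilde\Psi_N}-\int|Q_y^{\otimes k}\rangle\langle Q_y^{\otimes k}|\,d\varpi_N(y)\Big|\to0.$$

*(c) If $\ell_N^{1+p}=o(N^2)$, which is automatic for $p\le1$, then for all $k$,*
$$\operatorname{Tr}\Big|\gamma^{(k)}_{\widetilde\Psi_N}-|Q^{\otimes k}\rangle\langle Q^{\otimes k}|\Big|\to0.$$

**Theorem 3 (sharpness).**

*(a) If $p\le1$ and $N^2\delta_N$ is bounded, then $\liminf E_N\,\delta_N^{-q/(q+1)}>\frac{q+1}q\frac\Lambda{a_*}$.*

*(b) If $1<p<5$, $N^2\delta_N\to\infty$, and $N^2\ell_N^{-1-p}$ is bounded, then $\limsup\|\gamma^{(1)}_{\Psi_N}\|_{\rm op}<1$. Thus there is no complete condensation in any one-body state.*

**Consequences.**

1. Let $a_N=a_*-N^{-\alpha}$ with $0<\alpha<1$. Then $\delta_N\sim N^{-\alpha}$, so Nguyen's energy formula and Theorem 2(b) hold for all $p$. Condensation on $Q$ holds if also $\alpha<4/(p+1)$, hence for all $\alpha<1$ when $p\le3$. For $3<p<5$ this extra condition is necessary.
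2. If $a_N=a_*-\lambda/N$ with $\lambda>\kappa$, Theorem 2 applies with $\delta_N\sim(\lambda-\kappa)/N$. The Hartree prediction is then wrong at leading order.
3. If $\lambda<\kappa$, or if $\alpha>1$, then $E_N=-\infty$ for large $N$.

For $p\ge5$ we do not claim that the condition in Theorem 2(c) is necessary. For $p>11$ and $4/(p+1)\le\alpha<1/3$, we obtain the statement in Nguyen's remark only up to translations.

## 2. Preliminaries

A *state* is a nonnegative, symmetric, normalized function in $H^{1/2}(\mathbb R^{3N})$. Constants $c,C>0$ do not depend on $N$, which is always large. We put
$$K=T-a_cW\ge0.$$
Fix smooth $\theta,\eta\ge0$ on $[0,\infty)$ with $\theta^2+\eta^2=1$, $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$. We often use Kato's inequality $|x|^{-1}\le\frac\pi2\sqrt{-\Delta}$.

### 2.1 The optimizer

We use two known results.

**(Q1)** [LY, FL] The optimizer $Q$ exists and is radially decreasing. It satisfies $hQ=0$, $Q\le C(1+|x|)^{-4}$ and $U\le C(1+|x|)^{-1}$. Also $4/\pi<a_*<2.7$.

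**(Q2)** [CGWY, Theorems 1.1 and 1.2, applied to $\sqrt{a_*}\,Q$] Every nonnegative optimizer of (1.1) with $t(u)=1$ is a translate of $Q$. The kernel of $L_+=h+2G$ is spanned by $\partial_1Q,\partial_2Q,\partial_3Q$.

Note that $\int UQ^2=2$, and that $G$ is Hilbert–Schmidt by Hardy's inequality. The essential spectrum of $h$ is $[1,\infty)$, and $Q>0$ is its simple ground state. Hence
$$c\,\Pi^\perp(1+\sqrt{-\Delta})\Pi^\perp\le h\le \Pi^\perp(1+\sqrt{-\Delta})\Pi^\perp. \tag{2.1}$$

Commuting $x_j$ through the resolvent in $Q=(1+\sqrt{-\Delta})^{-1}UQ$ gives $x_jQ\in H^1$. Thus $\dot Q=\frac32Q+x\cdot\nabla Q$ lies in $L^2$, and it is orthogonal to $Q$. Differentiating the dilated equation gives $L_+\dot Q=-Q$, so $\dot Q\in H^1$.

The second variation of (1.1) gives $h+2G_\perp\ge0$ on $\{Q\}^\perp$. If $v$ is in the kernel of this operator, then $L_+v$ is a multiple of $Q$. By (Q2),
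$$\ker(h+2G_\perp)\big|_{\{Q\}^\perp}=\operatorname{span}\{\dot Q,\partial_1Q,\partial_2Q,\partial_3Q\}. \tag{2.2}$$

**Lemma 4.** *If $v_n\ge0$, $\|v_n\|_2=t(v_n)=1$ and $\mathcal E(v_n)\to0$, then $\inf_y\|v_n-Q_y\|_{H^{1/2}}\to0$.*

*Proof.* By the Hardy–Littlewood–Sobolev inequality, $\|v_n\|_{12/5}\ge c$. By Lions' vanishing lemma, every subsequence has a further subsequence converging weakly, after translations, to some $v\ne0$. Put $A=\|v\|_2^2$ and $B=t(v)$, both in $(0,1]$. The Brezis–Lieb splitting
$$D(v_n^2)=D(v^2)+D((v_n-v)^2)+o(1)$$
and (1.1) give $1\le AB+(1-A)(1-B)$. Hence $A=B=1$, the convergence is strong, and (Q2) applies. ∎

### 2.2 Convexity and localization

For $\mu\ge0$ let $T_\mu=\sum_i\sqrt{-\Delta_i+\mu^2}$. Write $X=(x_1,\dots,x_N)$, and let $X^i$ be $X$ with $x_i$ replaced by $x'$. By [LL, Theorem 7.12],
$$T_\mu[\Psi]=N\mu\|\Psi\|^2+\sum_i\iint j_\mu(x_i-x')\,|\Psi(X)-\Psi(X^i)|^2\,dx'dX,\qquad 0<j_\mu(z)\le\frac1{2\pi^2|z|^4}. \tag{2.3}$$

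Let $A$ be $T_\mu$ plus a multiplication operator. The triangle inequality in (2.3) gives
$$A\Big[\Big(\int|\Psi_\lambda|^2d\lambda\Big)^{1/2}\Big]\le\int A[\Psi_\lambda]\,d\lambda. \tag{2.4}$$
In particular, the infima defining $a_c$ and $E_N$ are the same over states as over all functions, symmetric or not.

If $\Psi$ and $\chi_\lambda$ are real and $\int\chi_\lambda^2\,d\lambda=1$, expanding the square gives the IMS formula
$$\int A[\chi_\lambda\Psi]\,d\lambda=A[\Psi]+\sum_i\iiint j_\mu(x_i-x')\,|\chi_\lambda(X)-\chi_\lambda(X^i)|^2\,\Psi(X)\Psi(X^i)\,d\lambda\,dx'dX. \tag{2.5}$$

Put $\mathcal D\chi(X)=\sum_i\int|\chi(X)-\chi(X^i)|^2|x_i-x'|^{-4}dx'$. If $A\ge0$ and only $\int\chi_\lambda^2\,d\lambda\le B$ for a constant $B$, then
$$\int A[\chi_\lambda\Psi]\,d\lambda\le2B\,A[\Psi]+\iint\mathcal D\chi_\lambda\,\Psi^2\,dX\,d\lambda. \tag{2.6}$$
To see this, add $\chi_\infty=(2B-\int\chi_\lambda^2d\lambda)^{1/2}$ to the family. Since $s\mapsto\sqrt{2B-s^2}$ is 1-Lipschitz on $[0,\sqrt B]$, this at most doubles the error in (2.5). Then use $2\Psi(X)\Psi(X^i)\le\Psi(X)^2+\Psi(X^i)^2$ and drop $A[\chi_\infty\Psi]\ge0$.

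### 2.3 Position and size of a configuration

For a probability measure $\sigma$ on $\mathbb R^3$, let
$$d(\sigma)=\sup\Big\{\Big|\int\varphi\,d\sigma-\int\varphi\,Q^2\Big|:\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le1\Big\}.$$
Thus $d(\sigma_n)\to0$ means weak convergence to $Q^2dx$. Define $F(\sigma)=(\int f_j\,d\sigma)_{j=0}^3$, where
$$f_0=e^{-|x|^2}-\int e^{-|z|^2}Q(z)^2dz,\qquad f_j=x_je^{-|x|^2}\quad(j=1,2,3).$$
Then $|F|\le Cd$. We identify a configuration $X$ with its empirical measure $N^{-1}\sum_i\delta_{x_i}$. Moving one particle from $x$ to $x'$ changes $d(X)$ and $F(X)$ by at most
$$CN^{-1}\min(|x-x'|,1). \tag{2.7}$$

Let $g=(y,r)\in\mathbb R^3\times(0,\infty)$ act on points, configurations and measures by $x\mapsto(x-y)/r$. The measure $dg=r^{-4}dy\,dr$ is invariant under $g\mapsto g\circ g_0$. The derivative of $g\mapsto F(g(Q^2dx))$ at the identity has entries
$$2\langle f_jQ,\dot Q\rangle,\qquad 2\langle f_jQ,\partial_lQ\rangle. \tag{2.8}$$
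By parity this matrix is diagonal. Its diagonal entries are $2\int|x|^2e^{-|x|^2}Q^2>0$ and $\int x_je^{-|x|^2}\partial_j(Q^2)<0$, so it is invertible.

**Lemma 5.**

*(i) If $d(\sigma_n)\to0$ and $d(g_n\sigma_n)\to0$, then $g_n\to\mathrm{id}$.*

*For every sufficiently small $\varepsilon_0>0$, the following also hold.*

*(ii) If $d(\sigma),d(g\sigma)\le3\varepsilon_0$, then $|y|\le1$, $\frac12\le r\le2$, and $|y|+|r-1|\le C|F(g\sigma)-F(\sigma)|$.*

*(iii) There is $\varepsilon_1\in(0,\varepsilon_0)$ such that, if $d(\sigma)\le\varepsilon_1$ and $0<s\le\varepsilon_1$, the set $\{g:d(g\sigma)\le\varepsilon_0,\ |F(g\sigma)|\le s\}$ has measure at least $cs^4$.*

*Proof.* If $g_n$ left every compact set, then along a subsequence $g_n\sigma_n$ would concentrate in shrinking balls or tend to zero locally. So $(g_n)$ is precompact. Every limit preserves $Q^2dx$ and is therefore the identity. This proves (i).

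Near the identity, the maps $g\mapsto F(g\sigma)$ are bounded in $C^2$, uniformly in $\sigma$. As $d(\sigma)\to0$ they converge in $C^1$ to $g\mapsto F(g(Q^2dx))$. By (2.8) and the inverse function theorem, for small $d(\sigma)$ they are uniformly bi-Lipschitz on a fixed neighbourhood of the identity. Each has a zero there, which tends to the identity as $d(\sigma)\to0$. Together with (i), this gives (ii). A ball of radius $cs$ about the zero gives (iii). ∎

We now fix the constants. Choose a normalized $0\le\phi\in C_c^\infty$ so close to $Q$ that $t(\phi)<1.1$ and $a_*D(\phi^2,Q^2)>1.9$. Take $\varepsilon_0\le1/100$ small enough for Lemma 5, and $R_0$ with $\int_{|x|>R_0-1}Q^2\le\varepsilon_0$. The function $|x|^{-1}*\phi^2$ is bounded and Lipschitz. So, if $\varepsilon_0$ is small enough, $d(X)\le3\varepsilon_0$ implies
$$\#\{j:|x_j|>R_0\}\le4\varepsilon_0N,\qquad W(X)\ge cN,\qquad \frac{a_*}N\sum_{|x_j|\le R_0}(|x|^{-1}*\phi^2)(x_j)\ge1.85. \tag{2.9}$$

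## 3. Conditioning on all but one particle

Let $\Psi$ be a state, and let $\mathbb P,\mathbb E$ refer to the probability measure $\Psi^2dX$. Put $Z=(x_2,\dots,x_N)$ and $u_Z=\Psi(\cdot,Z)/\|\Psi(\cdot,Z)\|_2$. Then
$$\gamma_\Psi^{(1)}=\mathbb E\,|u_Z\rangle\langle u_Z|,\qquad T[\Psi]=N\,\mathbb E\,t(u_Z).$$

Following Onsager [O], we smear the points of $Z$ over spheres. For $j\ge2$ let $R_j=\frac12\min_{l\ge2,\,l\ne j}|x_j-x_l|$. Let $\sigma_Z$ be the average of the uniform probability measures on the spheres $\partial B(x_j,R_j)$. Define
$$\Delta_Z=\mathcal E(u_Z)+\tfrac{a_*}2D(\sigma_Z-u_Z^2).$$
Both terms are nonnegative.

**Lemma 6.** $\;N\,\mathbb E\Delta_Z\le(T-a_*W)[\Psi]+CN^{-2/3}T[\Psi]$.

*Proof.* For any $n\le N$ points $z_j$, the symmetric decreasing rearrangement of $\max_j|x-z_j|^{-1}$ is at most $N^{1/3}/|x|$. By rearrangement and Kato's inequality,
$$\max_j|x-z_j|^{-1}\le\tfrac\pi2N^{1/3}\sqrt{-\Delta}. \tag{3.1}$$
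Put $n=N-1$. The open balls $B(x_j,R_j)$ are disjoint, so Newton's theorem gives
$$D(\sigma_Z)=\frac1{n^2}\sum_{j\ne l}\frac1{|x_j-x_l|}+\frac1{n^2}\sum_j\frac1{R_j},$$
$$(|\cdot|^{-1}*\sigma_Z)(x)\ge\frac1n\sum_j\frac1{|x-x_j|}-\frac1n\max_j\frac1{|x-x_j|},$$
where all indices are at least 2. Let $w=\mathbb E|x_1-x_2|^{-1}=2W[\Psi]/N$. Applying (3.1) in one variable at a time gives
$$\mathbb ED(\sigma_Z)\le w+CN^{-5/3}T[\Psi],\qquad \mathbb ED(\sigma_Z,u_Z^2)\ge w-CN^{-5/3}T[\Psi].$$
Insert these bounds in $\Delta_Z=t(u_Z)+\frac{a_*}2D(\sigma_Z)-a_*D(\sigma_Z,u_Z^2)$. ∎

In particular $a_*-a_c(N)=O(N^{-2/3})$. This bound does not use (Q2).

Set $r_Z=1/t(u_Z)$ and $v_Z(x)=r_Z^{3/2}u_Z(y_Z+r_Zx)$. Here $y_Z$ is chosen measurably to minimize $\|v_Z-Q\|_{H^{1/2}}$ up to an error $1/N$. With $g_Z=(y_Z,r_Z)$, let
$$e_Z=\|v_Z-Q\|_{H^{1/2}}+\sup_{x_1}d(g_ZX).$$

**Lemma 7.** *For every $\varepsilon>0$, all $N\ge N_\varepsilon$ and all states $\Psi$,*
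$$\mathbb E\big[t(u_Z)\mathbf 1_{e_Z>\varepsilon}+\Delta_Z\big]\le C_\varepsilon N^{-1}\big(K[\Psi]+N^{-2/3}T[\Psi]\big).$$

*Proof.* Since $T-a_*W\le K$, by Lemma 6 it suffices to show that $e_Z>\varepsilon$ implies $t(u_Z)\le C_\varepsilon\Delta_Z$ for large $N$.

Otherwise there is a sequence with $N\to\infty$, $e_Z>\varepsilon$ and $r_Z\Delta_Z\to0$. By translation and scaling we may assume $g_Z=\mathrm{id}$. Lemma 4 gives $u_Z\to Q$ in $H^{1/2}$. Since $D(\sigma_Z-u_Z^2)\to0$, we also have $\sigma_Z\to Q^2$ as distributions.

Fix $\varphi\in C_c^\infty$ and $s>0$. Only boundedly many of the disjoint balls with $R_j\ge s$ meet $\operatorname{supp}\varphi$. Therefore
$$\Big|\int\varphi\,d\sigma_Z-\frac1N\sum_{i=1}^N\varphi(x_i)\Big|\le s\operatorname{Lip}\varphi+\frac{C_{\varphi,s}}N.$$
So the empirical measures converge to the probability measure $Q^2dx$ vaguely, hence weakly, uniformly in $x_1$. Thus $e_Z\to0$, a contradiction. ∎

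## 4. Centred states

Call a sequence of states $\Phi_N$ *centred* if $K[\Phi_N]=o(N)$ and $\Phi_N$ vanishes outside $\{d\le2\varepsilon_0,\ |F|\le2s_N\}$ for some $s_N\to0$.

**Lemma 8.** *A centred sequence satisfies $T[\Phi_N]/N\to1$ and $\gamma^{(1)}_{\Phi_N}\to\Pi$ in trace norm.*

*Proof.* If $e_Z\le\varepsilon\le\varepsilon_0$, Lemma 5(ii) gives
$$t(u_Z)\le2,\qquad |y_Z|+|r_Z-1|\le C(\varepsilon+s_N). \tag{4.1}$$
Lemma 7 then gives $T[\Phi_N]/N\le2+o(1)(1+T[\Phi_N]/N)$. So $T[\Phi_N]=O(N)$, and the right side in Lemma 7 tends to zero.

By (2.9) and (1.1), almost surely
$$c\le D(\sigma_Z)\le2D(u_Z^2)+2D(\sigma_Z-u_Z^2)\le C\big(t(u_Z)+\Delta_Z\big).$$
Hence $\mathbb E[(1+t(u_Z))\mathbf 1_{e_Z>\varepsilon}]\to0$ for every $\varepsilon>0$. With (4.1), this shows that $u_Z\to Q$ in $L^2$ in probability and that $\mathbb E\,t(u_Z)\to1$. ∎

Localization in a statistic of the configuration was used for translations in [BS]. We localize over translations and dilations together.

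**Proposition 9.** *If $s=s_N\to0$ and $Ns\to\infty$, there is a centred sequence, vanishing outside $\{d\le2\varepsilon_0,\ |F|\le2s\}$, with*
$$K[\Phi_N]\le \frac C{Ns^2}.$$
*The constant does not depend on the sequence $(s_N)$.*

*Proof.* By the definition of $a_c$, there is a state $\Psi$ with $K[\Psi]\le N^{-2}T[\Psi]$. Put
$$\chi=\theta(d/\varepsilon_0)\,\theta(|F|/s),\qquad\chi_g(X)=\chi(gX),\qquad\Omega=\{d\le3\varepsilon_0,\ |F|\le3s\}.$$
By (2.7) and $Ns\to\infty$, we have $\mathcal D\chi\le C(Ns^2)^{-1}\mathbf 1_\Omega$. Scaling and (2.9) give
$$\mathcal D\chi_g(X)=r^{-1}(\mathcal D\chi)(gX)\le C(Ns)^{-2}\,W(X)\,\mathbf 1_\Omega(gX).$$
For every $X$, the set $\{g:gX\in\Omega\}$ has measure at most $Cs^4$, by Lemma 5(ii) and the invariance of $dg$. Thus (2.6) yields
$$\int K[\chi_g\Psi]\,dg\le Cs^4\big(K[\Psi]+(Ns)^{-2}W[\Psi]\big)\le Cs^4(Ns)^{-2}\,T[\Psi].$$

On the other hand, Lemma 5(ii),(iii) applied to $g_ZX$, and then Lemma 7, give
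$$\int r^{-1}\|\chi_g\Psi\|^2dg\ge cs^4\,\mathbb E\big[t(u_Z)\mathbf 1_{e_Z\le\varepsilon_1}\big]\ge cs^4\,T[\Psi]/N.$$
So for some $g$ with $\chi_g\Psi\ne0$,
$$K[\chi_g\Psi]\le C(Ns^2)^{-1}r^{-1}\|\chi_g\Psi\|^2.$$
Let $\Phi_N$ be the normalization of $\chi(X)\Psi(g^{-1}X)$. The claim follows by scaling. ∎

We also need a version for translations only. For $0<\varepsilon\le\varepsilon_0$ let $\chi_y(X)=\theta(d(X-y)/\varepsilon)$. By Lemma 5(ii), the set $\{y:d(X-y)\le3\varepsilon\}$ has bounded volume. So for $A\ge0$ as in (2.6), every state $\Psi$ and $N\ge C/\varepsilon$,
$$\int A[\chi_y\Psi]\,dy\le CA[\Psi]+\frac C{\varepsilon^2N}. \tag{4.2}$$
Since $d(X-y)$ is 1-Lipschitz in $y$,
$$d(X-y_0)\le\varepsilon/2\ \text{ and }\ |y-y_0|\le\varepsilon/2\quad\Longrightarrow\quad\chi_y(X)=1. \tag{4.3}$$

## 5. Proof of Theorem 1

We use the excitation map and the number localization of Lewin, Nam, Serfaty and Solovej [LNSS]. Identify $\Psi=\sum_{n=0}^NQ^{\otimes(N-n)}\otimes_s\xi_n$ with the vector $\xi=\bigoplus_n\xi_n$ in the Fock space over $\{Q\}^\perp$, whose number operator is $\mathcal N$. This identification is isometric. For $v\perp Q$ it sends
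$$b^*(v)b(Q)\mapsto b^*(v)\sqrt{N-\mathcal N},\qquad b^*(Q)b(Q)\mapsto N-\mathcal N.$$
Put $\mathcal T=d\Gamma(h)$ and $\varphi(v)=b(v)+b^*(v)$. By (2.1), $\mathcal T\ge c\mathcal N$.

**Step 1: expansion.** We claim that on $\{\mathcal N\le2M\}$, for $1\le M\le N/4$,
$$\pm(T-a_*W-\mathbb H)\le C\sqrt{M/N}\,(\mathcal T+1). \tag{5.1}$$
Let $w(x,y)=-a_*|x-y|^{-1}+U(x)+U(y)-2$. Then
$$T-a_*W=\sum_ih_i+\frac1{N-1}\sum_{i<j}w_{ij},\qquad \Pi_iw_{ij}\Pi_i=0.$$
Inserting $1=\Pi+\Pi^\perp$ in each variable gives
$$T-a_*W=\mathcal T+\frac{N-\mathcal N}{N-1}d\Gamma(G_\perp)+\Big(\mathcal B^*\frac{\sqrt{(N-\mathcal N)(N-\mathcal N-1)}}{N-1}+\text{h.c.}\Big)+\mathcal R_3+\mathcal R_4,$$
where $\mathcal B^*=\frac12\iint G_\perp b_x^*b_y^*$ and
$$\mathcal R_3=\frac1{N-1}\sum_{i\ne j}\Pi_i^\perp\Pi_j^\perp w_{ij}\Pi_i^\perp\Pi_j+\text{h.c.},\qquad \mathcal R_4=\frac1{N-1}\sum_{i<j}\Pi_i^\perp\Pi_j^\perp w_{ij}\Pi_i^\perp\Pi_j^\perp.$$

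Since $G_\perp$ is Hilbert–Schmidt, replacing the two fractions that contain $\mathcal N$ by 1 costs at most $C(M/N)(\mathcal N+1)$. Kato's inequality gives $|w_{ij}|\le C(1+\sqrt{-\Delta_i})$ and $\Pi_j|w_{ij}|\Pi_j\le C$. By (2.1) and Cauchy–Schwarz, for every $\epsilon>0$,
$$\pm\mathcal R_4\le C\,\mathcal T\mathcal N/N,\qquad\pm\mathcal R_3\le C\epsilon^{-1}\mathcal T\mathcal N/N+C\epsilon\,\mathcal N.$$
Taking $\epsilon=\sqrt{M/N}$ proves (5.1).

Suppose now that $\xi_N$ are unit vectors supported in $\{\mathcal N\le2M\}$, with $M=o(N)$ and $\mathcal T[\xi_N]=O(1)$. By (2.1) and Cauchy–Schwarz, $T[\xi_N]/N\to t(Q)=1$. By (5.1), $a_*W[\xi_N]/N\to1$. Hence
$$K[\xi_N]=\mathbb H[\xi_N]+o(1)+N(a_*-a_c)\big(a_*^{-1}+o(1)\big). \tag{5.2}$$
Apply this to a fixed vector with finitely many excitations, and use $K\ge0$. Such vectors are dense in the form domain of $\mathcal T$, so
$$\liminf N(a_*-a_c)\ge\kappa. \tag{5.3}$$
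The vacuum has zero $\mathbb H$-energy and is not annihilated by $\mathbb H$, because $G_\perp\neq0$. Thus $\kappa>0$.

**Step 2: coercivity.** We claim that
$$\mathbb H+\sum_{j=0}^3\varphi(f_jQ)^2\ge c\,\mathcal T-C. \tag{5.4}$$
Write $\mathbb H(S)$ for $\mathbb H$ with $G_\perp$ replaced by $S$. Up to a constant, the left side of (5.4) is $\mathbb H(S)$ with
$$S=G_\perp+2\sum_j|f_jQ\rangle\langle f_jQ|.$$
On $\{Q\}^\perp$, the operator $h+2S$ is nonnegative and has trivial kernel, by (2.2) and the invertibility of (2.8). Since $h^{-1/2}Sh^{-1/2}$ is compact, $h+2S\ge3ch$ for some $c\in(0,1/3)$.

Approximate $S$ in Hilbert–Schmidt norm by a real symmetric finite-rank operator $S'$, so closely that
$$h+2S'\ge2ch,\qquad \mathbb H(S)\ge\mathbb H(S')-c(\mathcal T+1).$$
Diagonalizing $h^{-1/2}S'h^{-1/2}$ gives a finite sum $S'=\sum_l\lambda_l|w_l\rangle\langle w_l|$ with real $w_l\in L^2$, $2\lambda_l\ge-(1-2c)$ and $\sum_l|w_l\rangle\langle w_l|\le h$. Using $\varphi(w)^2\le4b^*(w)b(w)+2\|w\|^2$, we get
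$$\mathbb H(S')=\mathcal T+\tfrac12\sum_l\lambda_l\big(\varphi(w_l)^2-\|w_l\|^2\big)\ge2c\,\mathcal T-C.$$
This proves (5.4).

**Step 3: the upper bound on $a_*-a_c$.** Fix $L\ge1$ and take $\Phi_N$ from Proposition 9 with $s=L/\sqrt N$. Let $J$ be multiplication by $N|F(X)|^2$. Then
$$K[\Phi_N]\le CL^{-2},\qquad J[\Phi_N]\le4L^2.$$
By Lemma 8, $\mathcal N[\Phi_N]=o(N)$. Choose $M=o(N)$ with $\sqrt N+\mathcal N[\Phi_N]=o(M)$. Then $\|\theta(\mathcal N/M)\Phi_N\|\to1$. Let $\xi_N$ be the normalization of this vector.

Let $A$ be $K$ or $J$, and put $\Phi^{(n)}=\mathbf 1_{\mathcal N=n}\Phi_N$. The form $A$ is nonnegative and couples $\Phi^{(n)}$ to $\Phi^{(n')}$ only if $|n-n'|\le2$. By Cauchy–Schwarz for $A$,
$$A[\theta(\mathcal N/M)\Phi_N]+A[\eta(\mathcal N/M)\Phi_N]\le A[\Phi_N]+CM^{-2}\sum_nA[\Phi^{(n)}].$$
The last sum is $O(N)$. Indeed $J\le CN$ and $K\le T\le\mathcal T+CN$, while $\mathcal T$ commutes with $\mathcal N$ and $\mathcal T[\Phi_N]=O(N)$. Therefore
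$$K[\xi_N]\le CL^{-2}+o(1),\qquad J[\xi_N]\le4L^2+o(1).$$

In Fock space,
$$\sqrt NF_j=\Big(b^*(f_jQ)\sqrt{1-\mathcal N/N}+\text{h.c.}\Big)+N^{-1/2}d\Gamma(\Pi^\perp f_j\Pi^\perp).$$
Hence
$$\big\|\big(\sqrt NF_j-\varphi(f_jQ)\big)\xi_N\big\|^2\le C(M/N)\,(\mathcal T[\xi_N]+1).$$
Combining this with (5.1), (5.4) and $T-a_*W\le K$, we find $c\mathcal T[\xi_N]\le CL^2+o(1)\mathcal T[\xi_N]$. So $\mathcal T[\xi_N]$ is bounded, and so is $\mathbb H[\xi_N]$.

Now (5.2) shows that $N(a_*-a_c)$ is bounded, and hence $\kappa<\infty$ by (5.3). Since $\mathbb H[\xi_N]\ge-\kappa/a_*$, (5.2) also gives
$$\limsup N(a_*-a_c)\le\kappa+CL^{-2}.$$
Letting $L\to\infty$ completes the proof. ∎

## 6. Removing the tails

A centred state may have a few very distant particles, and these could dominate the trap energy. We remove them and reinsert them in the state $\phi$.

**Proposition 10.** *Let $A=T_\mu-aW-E\ge0$, where the numbers $\mu,a,E$ depend on $N$, with $\mu\to0$ and $a\to a_*$. Let $\Phi_N$ be centred, with $A[\Phi_N]\le CN\tau$ and $0<\tau=\tau_N\to0$. Fix $\beta\in(4,5)$. Then there are states $\Phi_N'$ with*
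$$A[\Phi'_N]\le CN\tau,\qquad T[\Phi_N']\le N(1+o(1)),\qquad\gamma^{(1)}_{\Phi'_N}\to\Pi.$$
*Their one-particle probability densities $\rho'$ are supported in $\{|x|\le2\tau^{-1/\beta}\}$ and satisfy $\int_{|x|>r}\rho'\le Cr^{-\beta}$ for all $r>0$.*

*Proof.* Let $\rho$ be the one-particle density of $\Phi=\Phi_N$, and put $\mathfrak m(R)=\int_{|x|>R}\rho$. Let $R\ge R_0+30$. For $I\subset\{1,\dots,N\}$ define
$$\Phi_I=\Phi\prod_{i\in I}\eta(|x_i|/R)\prod_{i\notin I}\theta(|x_i|/R),\qquad\widehat\Phi_I=\Big(\int\Phi_I^2\prod_{i\in I}dx_i\Big)^{1/2}\prod_{i\in I}\phi(x_i).$$
Then $\Phi^R=(\sum_I\widehat\Phi_I^2)^{1/2}$ is a state, with one-particle density
$$\theta(|x|/R)^2\rho+\Big(\int\eta(|x|/R)^2\rho\Big)\phi^2. \tag{6.1}$$

*The gain from reinsertion.* Compare $A[\widehat\Phi_I]$ with $A[\Phi_I]$. The terms that involve no particle of $I$ do not increase, by (2.4). By (2.9), the remaining terms of $A[\widehat\Phi_I]$ are at most
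$$(t(\phi)+\mu-1.8)\,|I|\,\|\Phi_I\|^2\le-0.6\,|I|\,\|\Phi_I\|^2.$$

In $A[\Phi_I]$, consider $i\in I$. Its attraction to the at most $4\varepsilon_0N$ particles outside $B(0,R_0)$ is dominated by $\sqrt{-\Delta_i}$, by Kato's inequality. Its attraction to the other particles is at most $a/(R-R_0)\le0.1$. Hence
$$A[\widehat\Phi_I]\le A[\Phi_I]-\tfrac12|I|\,\|\Phi_I\|^2.$$

Sum over $I$, using (2.4) and (2.5). In the error term of (2.5), apply Cauchy–Schwarz in the variables other than $x_i,x'$. This gives
$$0\le A[\Phi^R]\le A[\Phi]+N\mathcal L(R)-\tfrac N2\,\mathfrak m(2R), \tag{6.2}$$
where
$$\mathcal L(R)=C\iint_{\max(|x|,|x'|)>R}\frac{\min(|x-x'|^2/R^2,1)}{|x-x'|^4}\sqrt{\rho(x)\rho(x')}\,dx\,dx'.$$

*Decay of $\rho$.* Split this integral according to whether both points lie outside $B(0,R/2)$. We obtain
$$\mathcal L(R)\le CR^{-1}\mathfrak m(R/2)+CR^{-5/2}\,\mathfrak m(R)^{1/2}\int_{|x|<R}\sqrt\rho.$$
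Put $\omega(R)=\tau+R^{-\beta}$ and $S=1+\sup_{R>0}\mathfrak m(R)/\omega(R)$. This is finite because $\tau>0$. Since $\beta>3$, Cauchy–Schwarz on dyadic shells gives
$$\int_{|x|<R}\sqrt\rho\le C\sqrt S\,(1+R^{3/2}\sqrt\tau).$$
Consequently
$$\mathcal L(R)\le CS\,R^{-(5-\beta)/2}\,\omega(R). \tag{6.3}$$
By (6.2), $\mathfrak m(2R)\le(C+S/2)\,\omega(2R)$ for all $R\ge R_1$, with $R_1$ independent of $N$. For $R\le R_1$ we have $\mathfrak m(2R)\le1\le C\omega(2R)$. Thus $S\le C+S/2$, so $S\le C$.

*Conclusion.* Take $R=\tau^{-1/\beta}$ and $\Phi'_N=\Phi^R$. The claims about $A[\Phi_N']$ and $\rho'$ follow from (6.1)–(6.3). By (2.4), (2.5) and Lemma 8,
$$T[\Phi_N']\le T[\Phi]+N\mathcal L(R)+Nt(\phi)\mathfrak m(R)=N(1+o(1)).$$
By Lemma 8 and (6.1), $\rho'\to Q^2$ in $L^1$. Hence
$$\operatorname{Tr}\big(h\gamma^{(1)}_{\Phi_N'}\big)=T[\Phi_N']/N+1-\int U\rho'\le o(1).$$
By (2.1), $\gamma^{(1)}_{\Phi'_N}\to\Pi$. ∎

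## 7. Proof of Theorem 2

Write $\delta=\delta_N$, $\ell=\ell_N$, $\mu=m/\ell$ and $\nu=\ell^{-1-p}$, with $\nu=0$ if $V=0$. After rescaling, $\ell^{-1}H_N$ becomes
$$\widetilde H=T_\mu-a_NW+\nu\sum_i|x_i|^p=\frac{a_N}{a_c}K+\delta\sum_i(B_N)_i, \tag{7.1}$$
where $B_N$ is the one-body operator
$$B_N=\frac1{a_c}\sqrt{-\Delta}+\frac1\delta\Big(\sqrt{-\Delta+\mu^2}-\sqrt{-\Delta}\Big)+\frac\nu\delta|x|^p.$$

The limits $c_1=\lim\mu^2/(2\delta)$ and $c_2=\lim\nu/\delta$ exist. We have $c_1>0$ exactly when $q=1$, and $c_2>0$ exactly when $p\le1$. Terms containing $c_2$ are omitted when $c_2=0$. The definition of $\Lambda$ says that
$$c_1\|(-\Delta)^{-1/4}Q\|_2^2+c_2\int|x|^pQ^2=\frac1{qa_*}. \tag{7.2}$$
Let $\widetilde E=\inf\operatorname{spec}\widetilde H$ and $\lambda_*=\frac{q+1}{qa_*}$. Part (a) is the statement $\widetilde E/(N\delta)\to\lambda_*$.

### 7.1 Upper bound

Put $\tau=\delta^2+\sqrt\delta/N$. Since $N^2\delta\to\infty$, we have $\tau=o(\delta)$ and $N^2\tau\to\infty$. Apply Proposition 9 with $s=1/(N\sqrt\tau)$, and then Proposition 10 with $A=K$. The resulting states satisfy $K[\Phi_N']=o(N\delta)$ and $\int|x|^2\rho'\le C$.

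Write $\gamma'=\gamma^{(1)}_{\Phi_N'}$. Hardy's inequality in momentum space gives $\operatorname{Tr}((-\Delta)^{-1}\gamma')\le C$. Since $\gamma'\to\Pi$, uniform integrability yields
$$\operatorname{Tr}\big((-\Delta)^{-1/2}\gamma'\big)\to\|(-\Delta)^{-1/4}Q\|_2^2,\qquad\int|x|^p\rho'\to\int|x|^pQ^2\quad\text{if }p\le1.$$
If $p>1$, the support of $\rho'$ has radius at most $2\tau^{-1/\beta}\le C\ell$. Hence
$$\frac\nu\delta\int|x|^p\rho'\le C\ell^{1-p}\,\ell^{(p-2)_+}\to0.$$
Finally, $\sqrt{k^2+\mu^2}-k\le\mu^2/(2k)$ for $k>0$. By (7.1) and (7.2), $\widetilde E\le N\delta(\lambda_*+o(1))$.

### 7.2 Lower bound

The next proposition uses only $0<\delta\to0$.

**Proposition 11.** *Let $\Phi_N$ be states with $\widetilde H[\Phi_N]\le N\delta(\lambda_*+o(1))$. Then $\widetilde H[\Phi_N]/(N\delta)\to\lambda_*$, $T[\Phi_N]=O(N)$ and $K[\Phi_N]=o(N\delta)$. Moreover,*
$$\|u_Z-Q_{y_Z}\|_2+d(X-y_Z)\to0\quad\text{in probability}. \tag{7.3}$$
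*If $p\le1$, then also $y_Z\to0$ in probability.*

*Proof.* Let $Y=\langle u_Z,B_Nu_Z\rangle\ge0$. By (7.1),
$$\frac{a_N}{a_c}\,\frac{K[\Phi_N]}{N\delta}+\mathbb EY\le\lambda_*+o(1). \tag{7.4}$$
So $T[\Phi_N]=O(N)$ and $K[\Phi_N]=o(N)$. We also have
$$Y\ge c\,t(u_Z)+c\,(t(u_Z)+\mu)^{-q}. \tag{7.5}$$
For $q=1$, this follows from $\sqrt{k^2+\mu^2}-k\ge\mu^2/(2k+\mu)$ and Jensen's inequality. For $p<1$, use $\int|x|^pu^2\ge(\int|x|^{-1}u^2)^{-p}$ and Kato's inequality.

By (7.4) and (7.5), $\mathbb P(t(u_Z)<b)\le C(b+\mu)^q$ for every $b>0$. With Lemma 7, this shows that $e_Z\to0$ in probability.

Consider any deterministic sequence with $N\to\infty$, $e_Z\to0$ and $Y$ bounded. By (7.5), $r_Z\to r\in(0,\infty)$ along a subsequence. If $p\le1$, the trap term bounds $y_Z$, so we may also assume $y_Z\to y$. Fatou's lemma in momentum and position space gives
$$\liminf Y\ge\frac1{a_*r}+c_1r\|(-\Delta)^{-1/4}Q\|_2^2+c_2\int|y+rx|^pQ^2\ge\frac1{a_*}\Big(\frac1r+\frac{r^q}q\Big)\ge\lambda_*.$$
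The second inequality uses (7.2) and the rearrangement inequality [LL, Theorem 3.4]. It is strict if $p\le1$ and $y\ne0$. The third inequality is strict unless $r=1$.

It follows that the bounded random variable $(\lambda_*-Y)_+$ tends to zero in probability, hence in mean. Then (7.4) forces $K[\Phi_N]=o(N\delta)$ and $\mathbb E|Y-\lambda_*|\to0$. The equality cases above give $r_Z\to1$ in probability, and also $y_Z\to0$ if $p\le1$. Together with $e_Z\to0$, this gives (7.3). ∎

Applied to approximate minimizers, Proposition 11 and §7.1 prove part (a).

### 7.3 Density matrices

Apply Proposition 11 to $\widetilde\Psi_N$, and let $\varpi_N$ be the law of $y_Z$. Fix $k$. Choose a measurable $y'=y'(x_{k+1},\dots,x_N)$ that minimizes $d((x_{k+1},\dots,x_N)-y')$ up to $1/N$. Then
$$d(X-y')\le d(X-y_Z)+Ck/N.$$
By (7.3) and Lemma 5(i), $y'-y_Z\to0$ in probability.

For $i\le k$, let $\Pi_i'$ project the variable $x_i$ onto $Q_{y'}$. These projections commute, and by symmetry
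$$\|(1-\Pi'_i)\widetilde\Psi_N\|^2=\|(1-\Pi'_1)\widetilde\Psi_N\|^2\le\mathbb E\|u_Z-Q_{y'}\|_2^2\to0.$$
Thus $\widetilde\Psi_N$ is within $o(1)$ in $L^2$ of a function of the form
$$Q_{y'}^{\otimes k}(x_1,\dots,x_k)\,\psi(x_{k+1},\dots,x_N).$$
In particular, $|\psi|^2$ is within $o(1)$ in $L^1$ of the corresponding marginal of $\widetilde\Psi_N^2$. Taking the partial trace, we obtain in trace norm
$$\gamma^{(k)}_{\widetilde\Psi_N}=\mathbb E\,|Q_{y'}^{\otimes k}\rangle\langle Q_{y'}^{\otimes k}|+o(1)=\mathbb E\,|Q_{y_Z}^{\otimes k}\rangle\langle Q_{y_Z}^{\otimes k}|+o(1).$$
This proves (b). It also proves (c) for $p\le1$.

### 7.4 The position of the star for $p>1$

Assume $N^2\nu\to\infty$. We must show that $y_Z\to0$ in probability.

Write $|x|^p=V_1+V_2$ with $V_2=1-e^{-|x|^p}$. Both functions are radial and nondecreasing, and $V_2$ is bounded and Lipschitz. Let $\widetilde H_y$ be $\widetilde H$ with $V_2$ replaced by $V_2(\cdot-y)$. We claim that
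$$\widetilde H_y\ge\widetilde E\qquad\text{for all }y. \tag{7.6}$$

We use the Brascamp–Lieb–Luttinger inequality [BLL]. It states that, for nonnegative functions $\varphi_j$ on $\mathbb R^3$ vanishing at infinity and real numbers $c_{jl}$, the integral $\int\prod_j\varphi_j(\sum_lc_{jl}z_l)\,dz$ does not decrease when every $\varphi_j$ is replaced by its symmetric decreasing rearrangement.

Replace $|x|^{-1}$ by $\min(|x|^{-1},n)$ in $W$, and call the resulting operator $\widetilde H_y^n$. Let $\psi=\mathbf 1_{B(0,R)}^{\otimes N}$. The Trotter approximations of $\langle\psi,e^{-s\widetilde H^n_y}\psi\rangle$ are integrals of products of functions of single positions or of differences. Each factor is a nonnegative constant plus a translate of a symmetric decreasing function vanishing at infinity. For the kernel of $e^{-s\sqrt{-\Delta+\mu^2}}$ this holds because it is a mixture of centred Gaussians. Only the factors containing $V_2$ are translated. Expanding the product and applying [BLL] gives
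$$\langle\psi,e^{-s\widetilde H_y^n}\psi\rangle\le\langle\psi,e^{-s\widetilde H_0^n}\psi\rangle\le e^{-s\widetilde E}\|\psi\|^2\qquad(s>0).$$
The semigroup preserves positivity. So a bound $C_\psi e^{-s\widetilde E}$ holds for every bounded, compactly supported $\psi$. The spectral theorem gives $\widetilde H^n_y\ge\widetilde E$, and letting $n\to\infty$ proves (7.6).

Let $\mathcal V(y)=\int V_2(x+y)Q(x)^2dx$. This function is continuous and tends to $1>\mathcal V(0)$ at infinity. By strict rearrangement, $\mathcal V(y)>\mathcal V(0)$ for $y\ne0$. So for each $b>0$ there is $c_b>0$ with $\mathcal V(y)-\mathcal V(0)\ge2c_b$ whenever $|y|\ge b$.

Put $A=\widetilde H-\widetilde E$, and take $\chi_y$ as in (4.2), with a fixed small $\varepsilon<b$. For $|y|\ge b$, on the support of $\chi_y$,
$$\frac1N\sum_i\big(V_2(x_i)-V_2(x_i-y)\big)\ge\mathcal V(y)-\mathcal V(0)-C\varepsilon\ge c_b.$$
By (7.6), $A[\chi_y\widetilde\Psi_N]\ge c_bN\nu\|\chi_y\widetilde\Psi_N\|^2$ for these $y$. Since $A\ge0$ and $A[\widetilde\Psi_N]=0$, (4.2) and (4.3) give
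$$c\varepsilon^3\,\mathbb P\big(|y_Z|\ge2b,\ d(X-y_Z)\le\varepsilon/2\big)\le\int_{|y|\ge b}\|\chi_y\widetilde\Psi_N\|^2dy\le\frac C{c_b\,\varepsilon^2N^2\nu}\to0.$$
By (7.3), $y_Z\to0$ in probability. This completes the proof of Theorem 2. ∎

## 8. Proof of Theorem 3

In a translation-invariant system, condensation costs more than $O(1/N)$ in energy. Brooks and Seiringer observed this in their setting [BS]. We give a direct proof that remains valid at the critical coupling.

**Lemma 12.** *Let $A=T_\mu-aW-E\ge0$, where the numbers $\mu,a,E\ge0$ may depend on $N$. Suppose states $\Phi_N$ satisfy $A[\Phi_N]=O(1/N)$ and $aW[\Phi_N]+E=O(N)$. Then no subsequence of $\gamma^{(1)}_{\Phi_N}$ converges to $\Pi$ in trace norm.*

*Proof.* Let $P=-i\sum_j\nabla_j$ be the total momentum. We first prove that
$$n|P|\le n^2A+aW+E\qquad\text{for every integer }n\ge1. \tag{8.1}$$

Decompose $A$ into fibres $A^\xi$ of total momentum $\xi$. The fibre consists of functions
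$$\psi=e^{i\xi\cdot x_1}f(x_2-x_1,\dots,x_N-x_1).$$
Its kinetic form is (2.3), with $dX$ replaced by integration over the relative coordinates. In the Fourier variables of $f$, this form is multiplication by
$$\sqrt{\Big|\xi-\sum_{j\ge2}k_j\Big|^2+\mu^2}+\sum_{j\ge2}\sqrt{|k_j|^2+\mu^2}\ \ge\ |\xi|.$$
This expression is 1-Lipschitz in $\xi$. So $A\ge0$ implies $A^\xi\ge0$ for every $\xi$.

For $z\in\mathbb C$ put $z^{[n]}=|z|e^{in\arg z}$. From $|\sin n\vartheta|\le n|\sin\vartheta|$ we get
$$|z^{[n]}-w^{[n]}|^2\le n^2|z-w|^2-(n^2-1)(|z|-|w|)^2.$$
If $\psi$ has momentum $\xi$, then $\psi^{[n]}$ has momentum $n\xi$ and $|\psi|$ has momentum zero. All three functions have the same modulus. Hence
$$(n|\xi|-aW-E)[\psi]\le A^{n\xi}[\psi^{[n]}]\le n^2A^\xi[\psi]-(n^2-1)A^0[|\psi|]\le n^2A^\xi[\psi].$$
This proves (8.1).

Taking $n=N$ shows that $\langle\Phi_N,|P|\Phi_N\rangle\le C$. So for a small fixed $z\ne0$, the translate $\Phi_N^z=\Phi_N(\cdot-z)$ satisfies $\langle\Phi_N,\Phi_N^z\rangle\ge1/2$.

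Suppose that $\gamma^{(1)}_{\Phi_N}\to\Pi$ along a subsequence. Then also $\gamma^{(2)}_{\Phi_N}\to\Pi\otimes\Pi$. For $O=N^{-1}\sum_i\Pi_i$ it follows that
$$\|(O-1)\Phi_N\|\to0,\qquad\|(O-\langle Q,Q_z\rangle^2)\Phi_N^z\|\to0.$$
Since $\langle Q,Q_z\rangle^2<1$, we get $\langle\Phi_N,\Phi_N^z\rangle\to0$, a contradiction. ∎

**Proof of Theorem 3(a).** Suppose the claim fails. Then Proposition 11 applies to the ground states along a subsequence. It gives
$$\gamma^{(1)}_{\widetilde\Psi_N}\to\Pi,\qquad W[\widetilde\Psi_N]=O(N),\qquad K[\widetilde\Psi_N]=o(N\delta)=o(1/N).$$
This contradicts Lemma 12 with $A=K$. ∎

**Proof of Theorem 3(b).** Here $\nu=O(N^{-2})$. Let
$$E^0=\inf\operatorname{spec}(T_\mu-a_NW),\qquad A=T_\mu-a_NW-E^0.$$
The operator $T_\mu-a_NW$ is the rescaled Hamiltonian for $V=0$, with the same $\ell$. By Theorem 2(a), $E^0=N\delta(\lambda_*+o(1))$. We claim that
$$\widetilde E-E^0=O(1/N). \tag{8.2}$$

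Let $\omega_N\to\infty$ be any sequence with $\omega_N\le N$. Choose states $\Psi$ with $A[\Psi]\le1/N=o(N\delta)$. By Proposition 11 for $V=0$, they satisfy (7.3). So we can choose $\varepsilon=\varepsilon_N\to0$ slowly enough that $\varepsilon^{-5}\le\omega_N$ and $\mathbb P(d(X-y_Z)\le\varepsilon/2)\ge1/2$. By (4.2) and (4.3),
$$\int A[\chi_y\Psi]\,dy\le \frac{C}{\varepsilon^2N},\qquad\int\|\chi_y\Psi\|^2dy\ge c\varepsilon^3.$$
Translating and normalizing a suitable $\chi_y\Psi$ gives states $\Phi_N$ supported in $\{d\le2\varepsilon\}$, with $A[\Phi_N]\le C\omega_N/N$. They are centred, because $|F|\le Cd$ and $K\le A+E^0$.

Apply Proposition 10 with $\tau=\omega_N/N^2$ and $\max(p,4)<\beta<5$. The resulting densities have bounded $p$-th moments. Therefore
$$\widetilde E\le E^0+C\omega_N/N+CN\nu\le E^0+C\omega_N/N.$$
Since $\omega_N$ may diverge arbitrarily slowly, (8.2) follows.

The ground states thus satisfy $A[\widetilde\Psi_N]\le\widetilde E-E^0=O(1/N)$. By Proposition 11 they also satisfy $W[\widetilde\Psi_N]=O(N)$.

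Suppose that the largest eigenvalue of $\gamma^{(1)}_{\widetilde\Psi_N}$ tends to 1 along a subsequence, with normalized eigenvector $\psi_N$. By Theorem 2(b) there are points $z_N$ with $|\langle\psi_N,Q_{z_N}\rangle|\to1$. The one-body density matrices of $\widetilde\Psi_N(\cdot+z_N)$ then converge to $\Pi$. Since $A$ and $W$ are translation invariant, this contradicts Lemma 12. ∎
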